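\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\gm}{\gamma}
\newcommand{\vk}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}

\title{Self-similar asymptotics of the shortening-straightening flow\\ for planar curves with two straight ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the gradient flow of length plus total squared curvature for planar curves of infinite length whose two ends have arbitrary directions. If the limiting tangents are not opposite, we prove that the solution divided by $\sqrt t$ converges to the self-expanding curve shortening flow with the same asymptotic directions. The initial curve may have self-intersections, and neither its energy nor the angle between its ends is assumed to be small. If the limiting tangents are opposite, the solution escapes to infinity faster than $\sqrt t$. The main step is to show that only a vanishing fraction of the lost length can be stored in small loops. For this purpose we construct from Euler's elasticae a functional which counts loops and is asymptotically monotone.
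\end{abstract}

\section{Introduction}

For closed curves, the gradient flow of the sum of the length and the total squared curvature exists for all time and converges to an elastica (\cite{Po}, \cite{DKS}, \cite{MP}). It is called the shortening-straightening flow, or the elastic flow. This paper concerns its behavior on curves of infinite length.

Let $\gm$ be a planar curve with arc length $s$, unit tangent $T$, unit normal $\nu$ and signed curvature $\vk$, so that $\pd_sT=\vk\nu$. A change of the units of space and time reduces the functional $\int(\lambda^2+\vk^2)\,ds$, $\lambda\ne0$, to $\int(1+\frac12\vk^2)\,ds$. The flow then reads
\begin{equation}\label{SS}
\pd_t\gm=V\nu,\qquad V=\vk-\pd_s^2\vk-\tfrac12\vk^3,\qquad \gm(\cdot,0)=\gm_0. \tag{SS}
\end{equation}

Novaga and Okabe \cite{NO} solved \eqref{SS} for curves asymptotic to a single line. They proved subconvergence to a line or to a borderline elastica, which is a curve with one loop, and asked for the dynamics of curves of infinite length. Miura and Rupp \cite{MR1} obtained well-posedness and subconvergence in all codimensions when $\int(\vk^2+|T-a|^2)\,ds<\infty$ for some unit vector $a$; see also \cite{MR2}. In all these works the tangent has the same limit at both ends, and the analysis rests on a finite energy which decreases and is bounded from below.

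We ask what happens when the two limits are arbitrary. Let $\gm_0:\R\to\R^2$ be smooth and parametrized by arc length, and assume that there are unit vectors $a_\pm$ with
\begin{gather}
\pd_s^j\vk_0\in L^2(\R)\quad\text{for all } j\ge0, \tag{A1}\label{A1}\\
T_0-a_+\in L^2(0,\infty),\qquad T_0-a_-\in L^2(-\infty,0). \tag{A2}\label{A2}
\end{gather}
After an isometry of the plane, whose coordinates we denote by $(X_1,X_2)$, we have
\[
a_\pm=(\cos\beta,\pm\sin\beta),\qquad 0\le\beta\le\pi/2 .
\]
The curves of \cite{NO} have $\beta=0$. For $\beta<\pi/2$, the curve shortening flow $\pd_t\gm=\vk\nu$ has a self-similar graphical solution $\sqrt t\,\Gamma$ which comes out of the wedge $X_2=|X_1|\tan\beta$ (\cite{Br}, \cite{EH}). We parametrize $\Gamma$ by arc length from left to right, with $\Gamma(0)$ on the $X_2$-axis.

Our main result is the following. Admissible solutions are defined in Definition \ref{d-adm}.

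\begin{thm}\label{main}
Let $\gm_0$ satisfy \eqref{A1} and \eqref{A2}. Then \eqref{SS} has an admissible solution for all $t\ge0$, and every admissible solution has the following properties.
\begin{enumerate}
\item[{\rm (i)}] Let $\beta<\pi/2$. Parametrize $\gm(\cdot,t)$ by arc length from any of its points on the $X_2$-axis, and set $\tilde\gm(s,t)=t^{-1/2}\gm(\sqrt t\,s,t)$. Then, as $t\to\infty$,
\[
\tilde\gm(0,t)\to\Gamma(0),\qquad \|\pd_s\tilde\gm(\cdot,t)-\Gamma'\|_{L^2(\R)}\to0 .
\]
Moreover
\[
\frac1{\sqrt t}\int_{\gm(t)}\vk^2\,ds\to0,\qquad
\frac1{\sqrt t}\int_0^t\!\!\int_\gm V^2\,ds\,dt\to2\int_\Gamma\vk^2\,ds .
\]
\item[{\rm (ii)}] Let $\beta=\pi/2$. Then $t^{-1/2}\min_{\gm(t)}X_2\to\infty$ as $t\to\infty$.
\end{enumerate}
\end{thm}

For the curve shortening flow itself, convergence to $\Gamma$ was proved by Ecker and Huisken \cite{EH} for graphs, and by Polden and Huisken for embedded curves (see \cite{Hu}). Their proofs use maximum principles. The self-similar asymptotics that we know for fourth order flows of entire curves require a small slope (see \cite{KL}, \cite{GGK}). Theorem \ref{main} needs neither smallness nor embeddedness. The convergence in (i) cannot be improved to $C^1$ convergence, because the total curvature is conserved and loops may therefore survive forever.

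The difficulty is that, for $\beta>0$, the flow dissipates an infinite amount of energy. Up to time $t$ it releases at least a multiple of $\sqrt t$, while a loop has size and energy of order one. Thus the energy would allow the creation of $\sqrt t$ loops. A chain of so many loops would be visible after rescaling, and would change the limiting law of motion.

We rule this out in Theorem \ref{t-key}. Among the elasticae with many loops of the same orientation, the number of loops per unit of energy is a concave function of the displacement per unit of energy. We evaluate this function on a coarse-grained version of the solution. To leading order, the resulting functional is conserved where the solution consists of such loops, and does not increase where the solution resembles any other elastica. It also cannot increase in rapid events which dissipate energy in a small region.

The same argument applies to the singular perturbation $\int(1+\frac12\ve^2\vk^2)\,ds$ of the length, which goes back to De Giorgi. Convergence of its gradient flow to the curve shortening flow, up to the first singular time, is known for smooth closed curves \cite{BMN} and under Dirichlet conditions \cite{BLNS}. For complete curves with $\beta<\pi/2$ which are merely rectifiable, we show that the limit satisfies Brakke's inequality for all time (Theorem \ref{t-limit}). We also extend the local description of \cite{NO} to all $\beta<\pi/2$, along a set of times of density one (Theorem \ref{t-local}). We do not determine the number of loops which survive, and our proof is restricted to the plane.

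Several tools are borrowed. The energies in Section \ref{s-apriori} are variants of the direction energy of \cite{MR1}. Counting periods by means of an action is the idea of Whitham's averaging \cite{Wh}. Young measures which record microscopic patterns were introduced in \cite{AM}. The comparison argument in Section \ref{s-conv} is the one used for Brakke flows (\cite{Br}, \cite{Il}).

Section \ref{s-apriori} contains the existence result and the a priori estimates. In Section \ref{s-stat} we study the stationary solutions and construct the function which counts loops. Section \ref{s-key} shows that the bending energy is negligible, and Section \ref{s-conv} identifies the limit.

\section{Long time existence and a priori estimates}\label{s-apriori}

For $0<\ve\le1$ we consider
\begin{equation}\label{SSe}
\pd_t\gm=V\nu,\qquad V=\vk-\ve^2\bigl(\pd_s^2\vk+\tfrac12\vk^3\bigr).
\end{equation}
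If $\gm$ solves \eqref{SS}, then $\ve\gm(x/\ve,t/\ve^2)$ solves \eqref{SSe}.

\subsection{Long time existence}

\begin{dfn}\label{d-adm}
A smooth solution $\gm:\R\times[0,\infty)\to\R^2$ of \eqref{SSe} is admissible if its initial curve satisfies \eqref{A1}, \eqref{A2} and if, on each bounded time interval, the quantities $|\pd_x\gm|^{\pm1}$ and $\|\pd_s^j\vk\|_{L^2(ds)}$, $j\ge0$, are bounded.
\end{dfn}

\begin{lem}\label{l-exist}
Every curve satisfying \eqref{A1} and \eqref{A2} is the initial curve of an admissible solution.
\end{lem}
\begin{proof}
We may take $\ve=1$. Extend $\gm_0|_{[-n,n]}$ to a closed curve by cutting off the curvature on two unit intervals and adding a very large arc. This can be done so that each $\|\pd_s^j\vk\|_{L^2}$ is bounded independently of $n$. By \cite{DKS}, the flows of these closed curves are smooth for all time. With $w=\pd_s^2\vk+\frac12\vk^3$, they satisfy
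\[
\frac d{dt}\int\vk^2\,ds=2\int w(\vk-w)\,ds\le\frac12\int\vk^2\,ds .
\]
The interpolation estimates of \cite{DKS} bound $\frac d{dt}\|\pd_s^j\vk\|_{L^2}^2$ from above in terms of $j$ and $\|\vk\|_{L^2}$ only, independently of the length. So on bounded time intervals all $\pd_s^j\vk$ are bounded in $L^2$ and $L^\infty$, uniformly in $n$. Since $\pd_t\log|\pd_x\gm|=-\vk V$, the line element and its derivatives are controlled as well. As in \cite[Section 3]{NO}, the Arzel\`a--Ascoli theorem gives the solution.
\end{proof}

For an admissible solution, $\pd_tT=V_s\nu$ belongs to $L^2$ and tends to zero at both ends. Hence \eqref{A2} holds at all times, and the total curvature $\int\vk\,ds$ is constant.

\subsection{The energy parameter}

We write $\pd_r=\ve\pd_s$ for the derivative on the microscopic scale, and set
\[
k=\ve\vk,\qquad e=1+\tfrac12k^2,\qquad N=(1-\tfrac12k^2)T-k_r\nu,\qquad F=kV_r-k_rV .
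\]
Here $e$ is the energy density and $N$ is the force transmitted along the curve. Direct computations give $\ve V=k-k_{rr}-\frac12k^3$ and
\begin{gather}
\pd_sN=V\nu,\qquad \pd_t(e\,ds)=(F_s-V^2)\,ds,\label{balance}\\
\ve\pd_tT=V_r\nu,\qquad \ve\pd_tk=V_{rr}+k^2V,\qquad \ve\pd_t\,ds=-kV\,ds .\label{evol}
\end{gather}
We use the quantities
\[
B=\frac12\int k^2\,ds,\qquad D=\int V^2\,ds,\qquad A=1+\sup|N|,\qquad Q(x,t)=\int_{-\infty}^xV^2\,ds .
\]

By \eqref{balance}, there is a function $m(x,t)$ with
\[
dm=e\,ds\ \text{ on each curve},\qquad \pd_tm=F-Q,\qquad m(0,0)=0 .
\]
We call $m$ the energy parameter. As a function of $(m,t)$, the solution satisfies
\begin{equation}\label{gauge}
p:=\pd_m\gm=T/e,\qquad \pd_t\gm=V\nu-Fp+Qp .
\end{equation}
Note that $|p|\le1$ and $\int(1-|p|)\,dm=B$. For a vector field $b(m)$, an integration by parts gives
\begin{equation}\label{flux}
\cF[b]:=\int b\cdot(V\nu-Fp)\,dm=\int V\bigl(Y\cdot b+\ve ke\,T\cdot b_m\bigr)\,ds,
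\end{equation}
where $Y=(1+\frac32k^2)\nu+2k_rT$. From $N\cdot T=1-\frac12k^2$ and $N\cdot\nu=-k_r$ we get
\begin{equation}\label{ptw}
e+|k_r|+|Y|\le C(1+|N|).
\end{equation}

\begin{lem}\label{l-force}
We have $A\le C(1+B)(1+D)^{2/5}$ and
\begin{equation}\label{fluxbd}
|\cF[b]|\le CAD^{1/2}\bigl(\|b\|_{L^2(dm)}+\ve\|b_m\|_{L^2(dm)}\bigr).
\end{equation}
The contribution of the term containing $b_m$ in \eqref{flux} is also at most $C\ve A(BD)^{1/2}\sup|b_m|$.
\end{lem}
\begin{proof}
Let $\chi$ be a standard mollifier supported in an arc of length $\ell$ which contains $s_0$. Since $N=T-\ve^2T_{ss}-\frac32k^2T$ and $|N_s|=|V|$,
\begin{equation}\label{Navg}
\Bigl|N(s_0)-\int T\chi\,ds\Bigr|\le C\Bigl(\frac{\ve^2}{\ell^2}+\frac B\ell\Bigr)+(D\ell)^{1/2}.
\end{equation}
The choice $\ell=(1+D)^{-1/5}$ gives the bound for $A$. The other bounds follow from \eqref{ptw} and the Cauchy--Schwarz inequality.
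\end{proof}

\subsection{A priori estimates}

From now on $\gm^\ve$ is a sequence of admissible solutions of \eqref{SSe}, with $\ve\to0$ and with fixed $a_\pm$. The index $\ve$ is often omitted. We assume:
\begin{enumerate}
\item[(H)] There is a Lipschitz unit speed curve $\gm_*$, whose tangent $T_*$ satisfies \eqref{A2}, such that
\[
\gm^\ve(0,0)\to\gm_*(0),\qquad \|T^\ve(\cdot,0)-T_*\|_{L^2(\R)}\to0,\qquad B^\ve(0)\to0 .
\]
\item[(D)] There are $t_0>0$ and $\Lambda$ such that $\int_0^{t_0}D^\ve\,dt\le\Lambda$ for all $\ve$.
\end{enumerate}
Constants $C$ do not depend on $\ve$ or on $t\in[0,t_0]$.

\begin{lem}\label{l-diss}
If $\beta<\pi/2$, then {\rm(H)} implies {\rm(D)} for every $t_0$.
\end{lem}
\begin{proof}
Let $\zeta(X)=(\cos\beta,\chi(X_1)\sin\beta)$, where $\chi$ is smooth, $|\chi|\le1$, and $\chi=\pm1$ for $\pm X_1\ge1$. Set $E=\int(e-\zeta(\gm)\cdot T)\,ds\ge0$. By (H), we have $\gm(s,0)=sa_\pm+O(1+\sqrt{|s|})$ for $\pm s>0$, uniformly in $\ve$. Since $\cos\beta>0$, it follows that $E(0)\le C$. Moreover
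\begin{equation}\label{Eid}
\frac{dE}{dt}=-D+\int V\curl\zeta\,ds .
\end{equation}
Let $\ell$ be the length of the part of $\gm$ in the strip $|X_1|<1$. The integral of $T_1$ over this part equals $2$, and $e-\zeta\cdot T+T_1\cos\beta\ge1-\sin\beta$. Hence $(1-\sin\beta)\ell\le E+2$. As $\curl\zeta$ vanishes outside the strip, we obtain $E'+\frac12D\le C(1+E)$. Gronwall's lemma finishes the proof.
\end{proof}

Put $a(m)=a_\pm$ for $\pm m>0$ and $G=\int(1-a\cdot p)\,dm$. Then $G\ge B$ and $G\ge\frac12\int|p-a|^2\,dm$.

\begin{lem}\label{l-G}
Under {\rm(H)} and {\rm(D)}, we have $G\le C$ and $A\le C(1+D)^{2/5}$ on $[0,t_0]$. Furthermore
\begin{equation}\label{tail}
\lim_{L\to\infty}\limsup_{\ve\to0}\Bigl(\sup_{t\le t_0}\int_{|m|>L}(1-a\cdot p)\,dm+\int_0^{t_0}\!\!\int_{|m|>L}V^2\,ds\,dt\Bigr)=0 .
\end{equation}
\end{lem}
\begin{proof}
Let $\chi(m)$ and $b(m)$ be smooth, and locally constant with $b=\chi a$ for large $|m|$. By \eqref{balance} and \eqref{gauge},
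\[
\frac d{dt}\int(\chi-b\cdot p)\,dm=-\int\chi V^2\,ds+\cF[b_m]-\int Q\,(\chi_m-b_m\cdot p)\,dm .
\]
First take $\chi=1$ and $|b|\le1$, with $b=a$ for $|m|\ge1$. The integral on the left differs from $G$ by at most $4$. By Lemma \ref{l-force}, the right side is at most $C(1+G)(1+D)$. Hence $G\le C$, and the bound for $A$ follows.

Next let $\chi$ be a cut-off function which vanishes for $|m|\le L$ and equals $1$ for $|m|\ge2L$, and take $b=\chi a$. The last two terms are bounded by $CAD^{1/2}L^{-1/2}+CDG/L$, whose time integral is $O(L^{-1/2})$. At $t=0$ we have $|m-s|\le B\to0$, so (H) controls the initial value. This proves \eqref{tail}.
\end{proof}

\section{Stationary solutions}\label{s-stat}

\subsection{Averages over a period}

The equation $V=0$, that is,
\[
T_r=k\nu,\qquad k_{rr}=k-\tfrac12k^3,
\]
defines a flow $\Phi_r$ on the space $\cZ=S^1\times\R^2$ of states $z=(T,k,k_r)$. The vector $N=N(z)$ is a first integral. Let $\sigma=|N|$, and let $\theta$ be the angle from $N$ to $T$. Then
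\[
k^2=2(1-\sigma\cos\theta),\qquad k_r=\sigma\sin\theta .
\]
The level sets of $N$ are therefore as follows.
\begin{itemize}
\item If $\sigma<1$, there are two closed orbits, one for each sign of $k$. These elasticae have one loop per period.
\item If $\sigma>1$, there is one closed orbit, on which $k$ changes sign.
\item If $\sigma=1$, there are a fixed point, which is a straight line, and two homoclinic orbits, which are the borderline elasticae.
\end{itemize}

For a closed orbit of period $L$, let $\mu(\sigma)=\int_0^Lk^2\,dr=\oint k\,d\theta$. Differentiating in $\sigma$, and using $e=k^2+N\cdot T$, we find
\begin{equation}\label{chord}
\int_0^LT\,dr=-\nabla_N\,\mu(|N|),\qquad \int_0^Le\,dr=\mu-\sigma\mu' .
\end{equation}
We write $[\vp]=\int_0^L\vp\,dr\big/\int_0^Le\,dr$. A function $f$ of one variable acts on vectors by $f(\eta)=f(|\eta|)\eta/|\eta|$, $f(0)=0$. With this convention,
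\[
[T]=P(N),\qquad\text{where}\quad P(\sigma)=\frac{-\mu'}{\mu-\sigma\mu'} .
\]
As $\sigma\to1$, the period tends to infinity and $\mu$ stays bounded. Thus $1-\sigma P=\mu/\int_0^Le\,dr\to0$, and we put $P(1)=1$.

\begin{lem}\label{l-P}
{\rm(i)} $P$ is an increasing diffeomorphism of $[0,1)$ onto itself. Define $f_0$ and $g_0$ by
\[
f_0(P(\sigma))=\frac{\sigma\mu(0)}{\mu(\sigma)},\qquad g_0(P(\sigma))=\frac{\mu(0)}{\mu(\sigma)},\qquad 0\le\sigma<1 .
\]
Then $f_0(\rho)/\rho$ is decreasing, $f_0'>0$, $f_0'(0)=8$, and
\begin{equation}\label{exact}
g_0'(\rho)=\rho f_0'(\rho),\qquad (1-\sigma P)\,(f_0\circ P)'=g_0(P).
\end{equation}
{\rm(ii)} For $\sigma>1$ we have $(1-\sigma P)P'\le\frac18$. For $\sigma\ge2$ we have $|P|+\sigma|P'|\le C/\sigma$.
\end{lem}
\begin{proof}
The function $k=\sqrt{2(1-\sigma\cos\theta)}$ satisfies
\[
\sigma(1-\sigma^2)\pd_\sigma^2k+(1-\sigma^2)\pd_\sigma k+\frac\sigma4k=-\pd_\theta\Bigl(\frac{\sin\theta}k\Bigr).
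\]
We integrate in $\theta$, over a period if $\sigma<1$, and over a complex contour around the two turning points if $\sigma>1$. This gives $\sigma(1-\sigma^2)\mu''+(1-\sigma^2)\mu'+\sigma\mu/4=0$. In terms of $y=\sigma\mu'/\mu$ and $\alpha=\sigma^2/(4(1-\sigma^2))$, we obtain
\begin{equation}\label{ricc}
\sigma y'=-\alpha-y^2,\quad P=\frac{-y}{\sigma(1-y)},\quad 1-\sigma P=\frac1{1-y},\quad P'=\frac{y+\alpha}{\sigma^2(1-y)^2}.
\end{equation}

(i) Here $w=-y$ is positive, and $w=\frac18\sigma^2+\frac{17}{256}\sigma^4+O(\sigma^6)$. Consider
\[
\Delta=\alpha-2w-2w^2-w^3=\tfrac{11}{128}\sigma^4+O(\sigma^6).
\]
We have $\sigma\alpha'=2\alpha+8\alpha^2$. At a zero of $\Delta$ we have $\alpha\ge2w(1+w)$, so that
\[
\sigma\Delta'=\alpha(8\alpha-4w-3w^2)-w^2(2+4w+3w^2)\ge24w^2(1+w)^2-w^2(2+4w+3w^2)>0 .
\]
Hence $\Delta>0$ on $(0,1)$. It follows that $P'>0$ and that
\[
\Bigl(\log\frac P{f_0(P)}\Bigr)'=\frac{\alpha-w}{\sigma w(1+w)}-\frac{1+w}\sigma=\frac\Delta{\sigma w(1+w)}>0 .
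\]
The identities \eqref{exact} follow by differentiating the definitions. Together with $P'(0)=\frac18$, they give $f_0'>0$ and $f_0'(0)=8$.

(ii) Let $b=\mu/(2L)$ be the mean value of $\frac12k^2$, so that $b\le1+\sigma$. Since $L=\frac12\mu-\sigma\mu'$, we have $y=\frac12-\frac1{2b}<\frac12$. With \eqref{ricc}, this gives the bound for $\sigma\ge2$. Moreover $\alpha<-\frac14$, and hence
\[
(1-\sigma P)P'\le\frac{2b^2(b-2)}{\sigma^2(b+1)^3}.
\]
This is nonpositive for $b\le2$. For $b>2$ it is at most $\frac{2b}{(b+1)^3}\bigl(1-(b-1)^{-2}\bigr)$. The last expression is at most $\frac4{27}\cdot\frac59<\frac18$ if $b\le\frac52$, and at most $\frac{40}{343}<\frac18$ if $b\ge\frac52$.
\end{proof}

\subsection{A function which counts loops}

For $\sigma<1$, the quantity $g_0(P)-Pf_0(P)=\mu(0)/\int_0^Le\,dr$ is proportional to the number of loops per unit of energy. We modify it slightly near $P=1$.

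Fix $\rho_0\in(\frac34,1)$. Let $\vartheta$ be a smooth nonincreasing function on $[0,\infty)$ which equals $1$ on $[0,\rho_0]$ and vanishes from some point of $(\rho_0,1)$ on. Define
\begin{gather*}
f(\rho)=\int_0^\rho\vartheta f_0',\qquad g(\rho)=1+\int_0^\rho\tau f'(\tau)\,d\tau,\qquad j(\rho)=\int_\rho^1f,\\
R=f(1),\qquad \delta=g(1)-f(1),\qquad \psi(\xi)=\max_{|\eta|\le1}\bigl(j(|\eta|)+\xi\cdot\eta\bigr)\quad(\xi\in\R^2),
\end{gather*}
and extend $f$ as an odd function. Since $f_0$ and $g_0$ have the same limit at $1$, we have $\int_0^1(1-\rho)f_0'\,d\rho=1$. Therefore
\begin{equation}\label{delta}
0\le\delta=\int_0^1(1-\rho)(1-\vartheta)f_0'\,d\rho\le4(1-\rho_0)^2 .
\end{equation}

Next, $f\ge\vartheta f_0\ge\rho\vartheta f_0'=\rho f'$. So $f(\rho)/\rho$ is nonincreasing and $0\le f'\le f/\rho\le8$. The vector field $f$ is thus the gradient of a convex function whose Hessian is at most $8$, and this implies
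\begin{equation}\label{mono}
(\eta-\tilde\eta)\cdot(f(\eta)-f(\tilde\eta))\ge\tfrac18|f(\eta)-f(\tilde\eta)|^2 .
\end{equation}

The function $\psi$ is convex, radial and nondecreasing in $|\xi|$. It satisfies $\psi(\xi)\ge|\xi|$, with equality for $|\xi|\ge R$. For $|\xi|\le R$, its subdifferential is
\[
\pd\psi(\xi)=\{\eta:\ |\eta|\le1,\ f(\eta)=\xi\}.
\]
The function $j$ is concave, with $j(0)=1-\delta$ and $j(1)=0$. Hence, for $|\eta|\le1$,
\begin{equation}\label{psi}
\psi(f(\eta))=g(|\eta|)-\delta,\qquad \psi(\xi)-\xi\cdot\eta\ge j(|\eta|)\ge(1-\delta)(1-|\eta|).
\end{equation}

Finally we set $\Xi(N)=f(P(N))$. This field equals $RN/|N|$ near the unit circle. It is therefore smooth on $\R^2$, and Lemma \ref{l-P} gives $|D\Xi(N)|\le C/(1+|N|)$.

\begin{lem}\label{l-ineq}
For all $\sigma\notin\{0,1\}$,
\[
(1-\sigma P)\,(f\circ P)'\le g(|P|),\qquad \frac{f(P)}\sigma\le g(|P|).
\]
\end{lem}
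\begin{proof}
Let $\sigma<1$. By \eqref{exact}, the left side of the first inequality is $(\vartheta g_0)(P)$. The function $g-\vartheta g_0$ vanishes at $0$ and has derivative $-\vartheta'g_0\ge0$, which proves the first inequality. The second follows from the first, because
\[
\bigl(\sigma g(P)-f(P)\bigr)'=g(P)-(1-\sigma P)(f\circ P)' .
\]
Let $\sigma>1$. The first inequality follows from $0\le f'\le8$, Lemma \ref{l-P}(ii) and $g\ge1$. The second follows from $|f(P)|\le\psi(f(P))\le g(|P|)$.
\end{proof}

\subsection{The linearized equation}

By \eqref{evol}, we have $\ve\pd_tN=\cN V$, where
\[
\cN v=(k_rv_r-kv_{rr}-k^3v)\,T+\bigl((1-\tfrac12k^2)v_r-(v_{rr}+k^2v)_r-kk_rv\bigr)\,\nu .
\]
Thus $\cN v$ is the variation of $N$ under the normal variation $v\nu$.

On a closed orbit with $\sigma\ne0$, the matrix $M=[\nu\otimes\nu]$ is positive definite and depends only on $N$. Since $\int_0^L\sin\theta\cos\theta\,dr=0$, the vector $N$ is an eigenvector of $M$.

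\begin{lem}\label{l-jac}
Consider a closed orbit with $P(\sigma)\ne0$. Let $v\in L^2_{\rm loc}$ be $L$-periodic, and suppose that $\cN v$ is constant. Put $u=M^{-1}[v\nu]$. Then $[v^2]\ge u\cdot Mu$ and
\begin{equation}\label{slave}
[vY]\cdot b=\bigl(u-(N\cdot u)P(N)\bigr)\cdot b .
\end{equation}
Here $b\in\R^2$ is arbitrary if $P'(\sigma)\ne0$, and $b\perp N$ if $P'(\sigma)=0$.
\end{lem}
\begin{proof}
The inequality is Bessel's inequality. The normal component of $\cN v=n$ is a regular equation of third order, so $v$ is smooth.

Suppose first that $n=0$. The tangential component is an equation of second order wherever $k\ne0$, and the translations $u\cdot\nu$ form a two-dimensional space of solutions. By uniqueness for the normal component, $v=u\cdot\nu$ everywhere. Then $kv_r-k_rv=N\cdot u-e\,u\cdot T$. An integration by parts gives
\[
[vY]=\bigl[ev\nu-(kv_r-k_rv)T\bigr]=u-(N\cdot u)[T],
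\]
which is \eqref{slave}.

For general $n$, choose a smooth family of elasticae with forces $N+\lambda n$. Its normal variation $v_n$ at $\lambda=0$ satisfies $\cN v_n=n$. By the first step, $v-v_n$ is a translation, so $v_n$ is periodic. On the other hand, \eqref{chord} gives
\[
v_n(r+L)-v_n(r)=-\Bigl(\mu''n_\parallel+\frac{\mu'}\sigma n_\perp\Bigr)\cdot\nu(r),
\]
where $\parallel$ and $\perp$ refer to the direction of $N$. Since $P\ne0$, we have $\mu'\ne0$ and thus $n_\perp=0$. Since $P'=-\mu\mu''/(\mu-\sigma\mu')^2$, we also get $n_\parallel=0$ unless $P'=0$.

It remains to treat the case $P'=0$, in which $\sigma>1$. The shift by $L/2$ then acts on the elastica as the reflection $S$ which fixes $N$, followed by a translation. In particular $\nu(r+L/2)=-S\nu(r)$, and $\cN\bigl(v(\cdot+L/2)\bigr)=-Sn=-n$. So the first step applies to $\frac12(v+v(\cdot+L/2))$. For $b\perp N$, the functions $\nu\cdot b$ and $Y\cdot b$ are $L/2$-periodic. Hence neither side of \eqref{slave} changes when $v$ is replaced by this average.
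\end{proof}

\section{Smallness of the bending energy}\label{s-key}

This section is devoted to the following theorem.

\begin{thm}\label{t-key}
Under {\rm(H)} and {\rm(D)}, we have $B^\ve(t)\to0$ as $\ve\to0$, for every $t\in[0,t_0]$.
\end{thm}

We fix $\rho_0$, and allow constants to depend on it. We shall let first $\ve\to0$, then $h\to0$, where $h$ is the parameter introduced below, and finally $\rho_0\to1$.

\subsection{A regularized functional}

For $0<h\le1$ define
\[
I(\xi,t)=\int\Bigl(\psi(\xi)-\xi\cdot p+\frac h2|\xi_m|^2\Bigr)\,dm,\qquad J(t)=\inf_{\xi\in H^1_{\rm loc}}I(\xi,t).
\]
By \eqref{psi},
\begin{equation}\label{JB}
J\ge(1-\delta)B .
\end{equation}
Let $b$ be a Lipschitz field with $|b|\le1$ and $b=a$ for large $|m|$. Then
\[
J\le R\int(1-b\cdot p)\,dm+\frac{hR^2}2\int|b_m|^2\,dm .
\]
Lemma \ref{l-G} therefore gives $J\le C$ on $[0,t_0]$. At $t=0$ we may choose $b$ as close to $T_*$ in $L^2$ as we wish, so (H) gives
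\begin{equation}\label{J0}
\lim_{h\to0}\limsup_{\ve\to0}J(0)=0 .
\end{equation}

Projecting $\xi$ onto the disc $|\xi|\le R$ does not increase $I$. By the direct method there is a minimizer with $|\xi|\le R$. It satisfies
\begin{equation}\label{EL}
h\xi_{mm}=\eta-p,\qquad \eta\in\pd\psi(\xi).
\end{equation}
In particular $|\xi_{mm}|\le2/h$, and $\|\xi_m\|_{L^2}^2\le C/h$.

For given $p$, equation \eqref{EL} has only one solution with $|\xi|\le R$. Indeed, by \eqref{mono}, the difference $d$ of two solutions satisfies $(|d|^2)_{mm}\ge|d|^2/(4h)$. A bounded convex function is constant, so $d=0$.

Put $H=\frac h2|\xi_m|^2$. The next lemma says that a loss of energy cannot increase $J$, however concentrated it is.

\begin{lem}\label{l-H}
The minimizer satisfies $(\psi(\xi)-H)_m=\xi_m\cdot p$ and $H\le\psi(\xi)$.
\end{lem}
\begin{proof}
The identity follows from \eqref{EL}. For the inequality, let $m_0$ be a point with $\xi_m(m_0)\ne0$. Choose the unit vector $u$ parallel to $\xi_m(m_0)$ so that $y=\xi\cdot u$ is nonnegative at $m_0$. We shall use only \eqref{EL} and $|p|\le1$. So we may reverse the direction of $m$ and assume that $y_m(m_0)>0$.

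Let $(m_0,m_1)$ be the maximal interval on which $y_m>0$. On this interval $0<y<R$ and $y\le|\xi|=f(|\eta|)$. We regard $\psi$ also as a function of the radius; then $f(\psi'(y))=y$ and $\psi'(y)\le|\eta|$. Since $f(\rho)/\rho$ is nonincreasing,
\[
\eta\cdot u=\frac{|\eta|}{f(|\eta|)}\,y\ge\psi'(y).
\]
Thus $hy_{mm}\ge\psi'(y)-1$, and the function $\frac h2y_m^2-\psi(y)+y$ is nondecreasing on $(m_0,m_1)$. As $y$ is bounded, $y_m\to0$ along a sequence tending to $m_1$. Since $\psi(y)\ge y$, the function is nonpositive at $m_0$. Hence $H(m_0)\le\psi(y(m_0))\le\psi(\xi(m_0))$.
\end{proof}

\begin{lem}\label{l-dJ}
Let $\xi$ denote the minimizer at each time. For $t_1\le t_0$,
\begin{equation}\label{dJ}
J(t_1)\le J(0)+\int_0^{t_1}\!\!\int\Bigl(V\,Y\cdot\xi_m-(\psi(\xi)-H)V^2\Bigr)\,ds\,dt+\frac{C\ve}h .
\end{equation}
\end{lem}
\begin{proof}
Consider any $\xi$ with $|\xi|\le R$ and $I<\infty$, and keep it fixed as a function of the original parameter $x$. Then $\xi\cdot\nu\in L^2(ds)$, because $\psi(\xi)e-\xi\cdot T\ge(\xi\cdot\nu)^2/(2R)$. We may therefore differentiate under the integral sign, and \eqref{balance} gives
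\[
\frac{dI}{dt}=\int(\psi(\xi)-H)(F_s-V^2)\,ds+\int\xi_m\cdot V\nu\,dm .
\]
For fixed $\ve$ and $h$, the right side is bounded by a constant times $1+I$. So $J$ is Lipschitz, and at almost every time $J'$ equals this expression evaluated at the minimizer. By the identity in Lemma \ref{l-H},
\[
J'=\cF[\xi_m]-\int(\psi(\xi)-H)V^2\,ds .
\]
We conclude by \eqref{flux}, the last statement of Lemma \ref{l-force}, and Lemma \ref{l-G}.
\end{proof}

\subsection{Microscopic structure of the solution}\label{ss-young}

We now regard all quantities as functions of $(m,t)\in\R\times[0,t_0]$. For a test field $b(m)$, the time derivative of $\int b\cdot\gm^\ve\,dm$ is bounded by $C(1+D)$, by \eqref{gauge} and \eqref{fluxbd}. The curves are $1$-Lipschitz in $m$. By Helly's theorem, along a subsequence,
\begin{equation}\label{helly}
\gm^\ve(\cdot,t)\to\gm(\cdot,t)\quad\text{locally uniformly, for every }t\in[0,t_0].
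\end{equation}
From now on $\gm$ and $p=\pd_m\gm$ without an index refer to this limit.

Let $z^\ve=(T,k,k_r)$ be the state of $\gm^\ve$. By Lemma \ref{l-G}, $A$ is bounded in $L^{5/2}(0,t_0)$. By (D), $V/\sqrt e$ is bounded in $L^2(dm\,dt)$. Along a further subsequence, $(z^\ve,V/\sqrt e)$ generates a Young measure. Let $\Pi_{m,t}$ be its marginal on $\cZ$, and write $\av\vp=\int\vp\,d\Pi_{m,t}$. Define $v(m,t,z)$ so that $v/\sqrt e$ is the conditional mean of the second variable, given $z$. For continuous $\vp$ on $\cZ$ we then have, weakly in $L^1_{\rm loc}(dm\,dt)$,
\begin{equation}\label{young}
\begin{aligned}
\vp(z^\ve)&\rightharpoonup\av\vp &&\text{if } |\vp|\le C(1+|N|^2),\\
\vp(z^\ve)V/e&\rightharpoonup\av{\vp v/e} &&\text{if } |\vp|\le C(1+|N|)\sqrt e .
\end{aligned}
\end{equation}
Put $q=\av{v^2/e}$. If the weights $w^\ve(m,t)\ge0$ are uniformly bounded and converge almost everywhere to $w$, then lower semicontinuity and Jensen's inequality give
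\begin{equation}\label{lsc}
\iint wq\,dm\,dt\le\liminf_{\ve\to0}\iint w^\ve V^2\,ds\,dt .
\end{equation}
In particular $\iint q\,dm\,dt\le\Lambda$.

\begin{lem}\label{l-inv}
For almost every $(m,t)$, the measure $\Pi_{m,t}/e$ is invariant under $\Phi_r$, and $P(N)=p(m,t)$ holds $\Pi_{m,t}$-almost everywhere. Moreover, if $\vp\in C^1(\R^2)$ and $|\nabla\vp|\le C(1+|N|)$, then
\begin{equation}\label{chain}
\pd_m\av{\vp(N)}=\av{\nabla\vp(N)\cdot\nu\,v/e}.
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal X$ be the generator of $\Phi_r$. For $\vp\in C^1_c(\cZ)$,
\[
\ve\pd_m\vp(z^\ve)=\frac{\mathcal X\vp-\ve V\,\pd\vp/\pd k_r}e .
\]
In the limit we get $\av{\mathcal X\vp/e}=0$, which is the invariance. A finite invariant measure gives no mass to the homoclinic orbits. So $\Pi_{m,t}$ is a superposition of Dirac masses at fixed points and of the measures $e\,dr/\int_0^Le\,dr$ on closed orbits. On a closed orbit, the mean of $\vp/e$ is $[\vp]$.

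Now let $\vp\in C^1_c(\R^2)$. By the above, $\vp(N^\ve)p^\ve\rightharpoonup\av{\vp(N)P(N)}$. On the other hand, $\pd_m\vp(N^\ve)$ is bounded in $L^2$ by \eqref{balance}, and $\gm^\ve\to\gm$ in $L^2_{\rm loc}$. An integration by parts shows that $\vp(N^\ve)\,\pd_m(\gm^\ve-\gm)\rightharpoonup0$. Hence $\av{\vp(N)P(N)}=\av{\vp(N)}\,p$ for all $\vp$, which means that $P(N)=p$.

Finally, \eqref{chain} is the limit of $\pd_m\vp(N^\ve)=\nabla\vp(N^\ve)\cdot\nu\,V/e$.
\end{proof}

The next lemma shows that the averaged velocity solves the linearized equation.

\begin{lem}\label{l-lin}
For almost every $(m,t)$ and $\Pi_{m,t}$-almost every $z$ on a closed orbit, the periodic function $r\mapsto v(\Phi_rz)$ satisfies $\cN v={\rm const}$.
\end{lem}
\begin{proof}
For a function $w$ on the curve $\gm^\ve(t)$, put $w^\phi(s)=\int w(s+\ve r)\phi(r)\,dr$. Fix $\phi,\phi_1,\dots,\phi_n\in C_c^\infty(-r_0,r_0)$ with $\int\phi=0$, and fix a polynomial $\pi$. Set
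\[
y=N^\phi,\qquad Z=\pi(T^{\phi_1},\dots,T^{\phi_n}),\qquad c=\frac{Z\,y}{\sqrt{1+|y|^2}} .
\]
Let $\|w\|_*$ be the $L^2(-r_0,r_0)$ norm of $r\mapsto w(s+\ve r)$. Let $O$ be the oscillation of $N$ on the same window. Then
\[
|y|\le CO,\qquad O\le C\min(A,\ve\|V\|_*),\qquad |c|\le C,\qquad |c_r|\le CA .
\]

We differentiate in time at fixed $x$. By \eqref{evol}, the difference of $r$ between two points of the window changes at a rate at most $C\ve^{-1}\|k\|_*\|V\|_*$. In the definition of $y$ we may subtract a constant from $N$, since $\int\phi=0$. These remarks give
\[
|\ve\pd_tZ|\le C(1+\|k\|_*)\|V\|_*,\qquad |\ve\pd_ty-(\cN V)^\phi|\le CO\|k\|_*\|V\|_* .
\]
In $(\cN V)^\phi$ we move all derivatives off $V$, and substitute $k_{rr}=k-\frac12k^3-\ve V$. The result is
\[
(\cN V)^\phi=\int V(s+\ve r)\,K\bigl(r,z^\ve(s+\ve r)\bigr)\,dr+\mathcal R,\qquad |\mathcal R|\le C\ve\|V\|_*^2 .
\]
The kernel $K(r,z)$ is a linear combination of $\phi(r),\dots,\phi'''(r)$ with coefficients polynomial in $z$. Its terms are bounded by multiples of $1$, $|k|^3$, $|k_r|$ and $|kk_r|$, so $|K|\le C(1+|N|)\sqrt e$. On an exact elastica, $\int v\,K\,dr$ is the distribution $\cN v$ applied to $\phi$.

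Let $\zeta(m,t)$ be a test function. Then
\begin{equation}\label{corr}
\frac d{dt}\Bigl(\ve\int\zeta c\,ds\Bigr)=\int\zeta\,(\ve\pd_tc-kVc)\,ds+\ve\int\bigl(\zeta_t+\zeta_m(F-Q)\bigr)c\,ds .
\end{equation}
Recall that $B\le C$, and note that the support of $\zeta$ has bounded arc length. After an integration by parts in $F$, the last term is at most $C\ve(1+D+AD^{1/2})\le C\ve(1+D)$. The first term on the right is at most
\[
CAD^{1/2}+C\ve D\le C(1+D)^{9/10}+C\ve D .
\]
By (D), the times at which $D>\Lambda_1$ therefore contribute at most $C\Lambda_1^{-1/10}+C\ve$ to the time integral of \eqref{corr}.

Now consider the times at which $D\le\Lambda_1$. At these times $A$ is bounded and $\ve\|V\|_*\le C\sqrt\ve$. So $y\to0$ uniformly. By continuous dependence for ordinary differential equations, $z^\ve(s+\ve r)-\Phi_rz^\ve(s)\to0$ uniformly for bounded $r$. Let $Z_0(z)$ be the value of $Z$ on the exact elastica through $z$. By Fubini's theorem, the right side of \eqref{corr} is, uniformly at these times,
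\[
\int\zeta\,V\,K^\sharp(z^\ve)\,ds+o(1),\qquad K^\sharp(z)=\int Z_0(\Phi_{-r}z)\,K(r,z)\,dr .
\]
This integral too is bounded by $C(1+D)^{9/10}$ at all times. We integrate \eqref{corr} in time, and let $\ve\to0$ and then $\Lambda_1\to\infty$. By \eqref{young}, we obtain $\av{vK^\sharp/e}=0$ almost everywhere. By the invariance of $\Pi/e$, this means that
\[
\Bigl\langle\frac{Z_0(z)}{e(z)}\int v(\Phi_rz)\,K(r,\Phi_rz)\,dr\Bigr\rangle=0 .
\]
A countable family of the functions $Z_0$ forms an algebra over $\mathbb Q$ of bounded continuous functions which separates the points of $\cZ$. Hence the inner integral vanishes for $\Pi$-almost every $z$. Letting $\phi$ run through a countable dense set of test functions with mean zero, we obtain the conclusion.
\end{proof}

We can now prove the inequality which expresses the monotonicity of the number of loops. Put
\[
\xi^*=f(p),\qquad W=\av{vY/e},\qquad \omega=\av{1+|N|^2}.
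\]

\begin{lem}\label{l-prod}
For almost every $t$, the functions $\xi^*$ and $\omega$ are locally absolutely continuous in $m$. Almost everywhere,
\begin{gather}
|W|^2+\omega_m^2\le C\omega q,\qquad \omega|\xi^*_m|^2\le Cq,\label{weights}\\
W\cdot\xi^*_m\le(\psi(\xi^*)+\delta)\,q .\label{prod}
\end{gather}
\end{lem}
\begin{proof}
The first bound in \eqref{weights} follows from \eqref{ptw} and \eqref{chain}. Let $\hat U(N)$, $\hat W(N)$ and $\hat q(N)$ be the conditional means of $v\nu/e$, $vY/e$ and $v^2/e$, given $N$.

By Lemma \ref{l-inv}, we have $\Xi(N)=\xi^*$ $\Pi$-almost everywhere. So $\xi^*=\av{\Xi(N)}$ is absolutely continuous by \eqref{chain}. Also $\av{\vp(N)\Xi(N)}=\av{\vp(N)}\xi^*$ for every $\vp\in C^1_c(\R^2)$. Differentiating this identity by \eqref{chain}, we get $\av{\vp(N)(D\Xi(N)\hat U-\xi^*_m)}=0$. Thus
\begin{equation}\label{xim}
\xi^*_m=D\Xi(N)\,\hat U(N)\qquad\text{$\Pi$-almost everywhere}.
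\end{equation}
Since $|D\Xi|\le C/(1+|N|)$ and $|\hat U|^2\le\hat q$, the second bound in \eqref{weights} follows.

For \eqref{prod}, it suffices to show that $\hat W\cdot\xi^*_m\le(\psi(\xi^*)+\delta)\hat q$ for almost every $N$. On the set where $p=0$ we have $\xi^*=0$, and hence $\xi^*_m=0$ almost everywhere. So we may assume that $P(N)=p\ne0$.

If $\sigma=1$, the state is a fixed point. Then $\hat W=\hat U=v\nu$ is orthogonal to $N$, and $\xi^*_m=R\hat U$. Hence $\hat W\cdot\xi^*_m=R\hat q=\psi(\xi^*)\hat q$.

Let $\sigma\ne1$. By \eqref{xim},
\[
\xi^*_m=(f\circ P)'(\sigma)\,\hat U_\parallel+\frac{f(P(\sigma))}\sigma\,\hat U_\perp .
\]
In particular $\xi^*_m\perp N$ if $P'(\sigma)=0$. The conditional measure lives on at most two closed orbits, which have the same $M$ and $P$. Put $u=M^{-1}\hat U$. We apply Lemmas \ref{l-lin} and \ref{l-jac} on each orbit and take the convex combination. This gives $\hat q\ge u\cdot\hat U$ and
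\[
\hat W\cdot\xi^*_m=(1-\sigma P)(f\circ P)'\;u_\parallel\cdot\hat U_\parallel+\frac{f(P)}\sigma\;u_\perp\cdot\hat U_\perp .
\]
Both scalar products on the right are nonnegative, because $N$ is an eigenvector of $M$. By Lemma \ref{l-ineq} and \eqref{psi}, the right side is at most $g(|P|)\,u\cdot\hat U\le(\psi(\xi^*)+\delta)\hat q$.
\end{proof}

\subsection{Proof of Theorem \ref{t-key}}

Fix $t_1\le t_0$. Pass to a subsequence along which $B^\ve(t_1)$ tends to its upper limit $B_1$, and then to a subsequence as in Section \ref{ss-young}.

Fix $h$ and $t$. The minimizers $\xi^\ve$ are bounded in $W^{2,\infty}$, and $p^\ve$ converges weakly to $p$ by \eqref{helly}. Every limit point of $\xi^\ve$ in $C^1_{\rm loc}$ solves \eqref{EL} with the limit $p$. By uniqueness, the whole sequence converges in $C^1_{\rm loc}$ to one solution $\xi^h$, and $\xi^h_m\in L^2$. Put $H^h=\frac h2|\xi^h_m|^2$, so that $0\le H^h\le\psi(\xi^h)\le R$.

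We pass to the limit in \eqref{dJ}. On $|m|\le L$ we use \eqref{young} for the first term of the integral. For the second term we use \eqref{lsc}, which applies by Lemma \ref{l-H}. The contribution of $|m|>L$ to the first term is at most
\[
Ch^{-1/2}\,\|A\|_{L^2(0,t_0)}\Bigl(\iint_{|m|>L}V^2\,ds\,dt\Bigr)^{1/2},
\]
which is small for large $L$ by \eqref{tail}. Together with \eqref{JB}, this gives
\begin{equation}\label{limh}
(1-\delta)B_1\le\limsup_{\ve\to0}J(0)+\int_0^{t_1}\!\!\int\Bigl(W\cdot\xi^h_m-(\psi(\xi^h)-H^h)\,q\Bigr)\,dm\,dt .
\end{equation}

It remains to let $h\to0$. By \eqref{EL} and \eqref{mono},
\[
h\,\xi^h_{mm}\cdot(\xi^h-\xi^*)\ge\tfrac18|\xi^h-\xi^*|^2 .
\]
We multiply by $\omega_n=\min(\omega,n)$ and by a cut-off function in $m$, and integrate by parts. The cut-off can be removed, because $\xi^h_m\in L^2$ and $|\xi^h-\xi^*|\le2R$. Using \eqref{weights}, we find for almost every $t$
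\begin{align*}
\int\omega_n|\xi^h_m|^2\,dm+\frac1{8h}\int|\xi^h-\xi^*|^2\,dm
&\le\int\bigl(\omega_n|\xi^*_m|+2R\,|\pd_m\omega_n|\bigr)|\xi^h_m|\,dm\\
&\le C\Bigl(\int q\,dm\Bigr)^{1/2}\Bigl(\int\omega_n|\xi^h_m|^2\,dm\Bigr)^{1/2}.
\end{align*}
Letting $n\to\infty$ and integrating in time, we obtain, with $C$ independent of $h$,
\[
\iint\omega|\xi^h_m|^2\,dm\,dt+\frac1h\iint|\xi^h-\xi^*|^2\,dm\,dt\le C\Lambda .
\]
Therefore $\xi^h-\xi^*\to0$ in $L^2$, $H^h\to0$ in $L^1$, and $\sqrt\omega\,\xi^h_m\rightharpoonup\sqrt\omega\,\xi^*_m$ in $L^2$. Also $W/\sqrt\omega\in L^2$ by \eqref{weights}. So we may pass to the limit in \eqref{limh}. By \eqref{J0} and \eqref{prod},
\[
(1-\delta)B_1\le\int_0^{t_1}\!\!\int\bigl(W\cdot\xi^*_m-\psi(\xi^*)\,q\bigr)\,dm\,dt\le\delta\Lambda .
\]
By \eqref{delta}, we have $\delta\to0$ as $\rho_0\to1$. Hence $B_1=0$. \qed

\section{Convergence to a self-similar solution}\label{s-conv}

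We recall the following result of \cite{EH}. For a Lipschitz function $u_0$ on $\R$, the equation $u_t=u_{xx}/(1+u_x^2)$ has a solution with initial value $u_0$ which is smooth for $t>0$ and satisfies $|u_x|\le C$ and $|u_{xx}|\le Ct^{-1/2}$. In particular $|u(\cdot,t)-u_0|\le C\sqrt t$. We denote the graph of $u(\cdot,t)$ by $\Gamma_t$.

\begin{thm}\label{t-limit}
Assume {\rm(H)} and {\rm(D)}; for $\beta<\pi/2$, the latter holds for every $t_0$. Let $\gm$ be a limit as in \eqref{helly}.
\begin{enumerate}
\item[{\rm(i)}] For almost every $t$, the curve $\gm(\cdot,t)$ has unit speed and its curvature vector $p_m$ belongs to $L^2(\R)$. For all $0\le t_1<t_2\le t_0$ and all nonnegative $\vp\in C^2_c(\R^2\times[0,t_0])$, Brakke's inequality holds in the form
\begin{equation}\label{brakke}
\Bigl[\int\vp(\gm,t)\,dm\Bigr]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\bigl(\vp_t+\nabla\vp\cdot p_m-\vp|p_m|^2\bigr)\,dm\,dt .
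\end{equation}
\item[{\rm(ii)}] Suppose that $\gm_*$ is the graph of a Lipschitz function $u_0$, oriented from left to right, and let $0<t\le t_0$. Parametrize $\gm^\ve(t)$ and $\Gamma_t$ by arc length from points on the $X_2$-axis. Then the base points converge, and the difference of the unit tangents tends to zero in $L^2(\R)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Theorem \ref{t-key} and the bound $B\le C$, we have $\av{k^2/e}=0$. By invariance, $\Pi_{m,t}$ is concentrated on fixed points, where $T=N=P(N)=p$. Thus $|p|=1$, and \eqref{chain} gives $p_m=v\nu=W$ and $q=|p_m|^2$. By \eqref{balance},
\[
\frac d{dt}\int\vp(\gm^\ve,t)\,dm=\int\vp_t\,dm+\cF[\nabla\vp(\gm^\ve,t)]-\int\vp V^2\,ds .
\]
Lemma \ref{l-G} gives $|\gm^\ve(m,t)|\ge|m|-C$, so only a bounded range of $m$ is involved. We obtain \eqref{brakke} from \eqref{helly}, \eqref{young}, \eqref{lsc} and Lemma \ref{l-force}.

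(ii) For $\tau>0$ put $d=\pm(X_2-u(X_1,t+\tau))-C\sqrt\tau$, where $C$ is chosen so that $d\le0$ on $\gm_*$ at $t=0$. For every unit vector $p$,
\[
|d_t-\nabla^2d(p,p)|=|u_{xx}|\,\Bigl|\frac1{1+u_x^2}-p_1^2\Bigr|\le C_\tau|\nabla d\cdot p| .
\]
Let $w=\exp(-\sqrt{1+|X|^2})$ and $\vp=w\,d_+^4$. Then
\[
\vp_t-\nabla^2\vp(p,p)\le w\bigl(-12d_+^2|\nabla d\cdot p|^2+C_\tau d_+^3|\nabla d\cdot p|+Cd_+^4\bigr)\le C_\tau\vp .
\]
The function $\vp$ decays exponentially, so it can be used in \eqref{brakke}. After an integration by parts, Gronwall's lemma gives $\int\vp(\gm,t)\,dm=0$ for all $t$. Letting $\tau\to0$, we see that $\gm(\cdot,t)$ takes its values in $\Gamma_t$.

By the bound on $G$, the curve $\gm(\cdot,t)$ runs from the left end of $\Gamma_t$ to the right end. For almost every $t$ it is a $C^1$ curve with unit speed, and hence an arc length parametrization of $\Gamma_t$. Now fix any $t>0$, and let $t_1\uparrow t_2=t$ in \eqref{brakke} through such times. This shows that the image of $dm$ under $\gm(\cdot,t)$ is at most the length measure of $\Gamma_t$. Since $\gm(\cdot,t)$ is $1$-Lipschitz and runs through all of $\Gamma_t$, it is again an arc length parametrization.

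At this time $t$ we have $p^\ve\rightharpoonup p$ and $|p^\ve|\le1=|p|$. So $p^\ve\to p$ in $L^2_{\rm loc}$, and by \eqref{tail} we get $p^\ve-p\to0$ in $L^2(\R)$. Let $s$ be the arc length measured from $m=0$. Then $|s-m|\le B^\ve(t)$ and $\int|T^\ve-p^\ve|^2\,ds\le B^\ve(t)$. By Theorem \ref{t-key}, the unit tangents therefore converge in $L^2(ds)$.

The points of $\gm^\ve(t)$ on the $X_2$-axis have bounded parameters. These parameters converge to that of the unique point of $\Gamma_t$ on the axis. This proves the assertion along the subsequence. The limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Lemma \ref{l-exist}. Let $\gm$ be an admissible solution of \eqref{SS}, and let $t_j\to\infty$. We put $\ve=t_j^{-1/2}$ and $\gm^\ve(x,t)=\ve\gm(x/\ve,t/\ve^2)$. By \eqref{A1} and \eqref{A2}, condition (H) holds with $\gm_*(s)=sa_\pm$ for $\pm s\ge0$. Let $B$ and $D$ refer to $\gm$, and put $\mathcal D(t)=\int_0^tD$. Then
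\[
B^\ve(1)=B(t_j)/\sqrt{t_j},\qquad \int_0^1D^\ve\,dt=\mathcal D(t_j)/\sqrt{t_j}.
\]

(i) By Lemma \ref{l-diss}, condition (D) holds. Theorems \ref{t-key} and \ref{t-limit}(ii), at time $1$, give the first three limits. For the last one, integrate \eqref{Eid} for $\gm^\ve$ over $[0,1]$. The values $E(0)$ and $E(1)$ converge to the corresponding values for the wedge and for $\Gamma$, by what we have just proved. By \eqref{young}, the integral of $V\curl\zeta$ converges to the integral of $\vk\curl\zeta$ over the flow $\sqrt t\,\Gamma$. This flow satisfies \eqref{Eid} with $e=1$ and $V=\vk$. Consequently
\[
\int_0^1D^\ve\,dt\to\int_0^1\!\!\int_{\sqrt t\,\Gamma}\vk^2\,ds\,dt=2\int_\Gamma\vk^2\,ds .
\]

(ii) We claim that $\mathcal D(t)/\sqrt t\to\infty$. Otherwise (D) holds with $t_0=1$ along some sequence $t_j$, and Theorem \ref{t-limit}(i) applies. Here $\gm_*$ is contained in the $X_2$-axis. The comparison argument above, with $d=\pm X_1$, shows that the limit curves are contained in this axis as well. For almost every $t$, their tangent $p$ is continuous and has unit length, so it is constant. This contradicts $p-a\in L^2$, because $a_+=-a_-$. The claim follows.

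Let $y(m,t)$ be the second component of the original solution $\gm$ in the energy parameter. By \eqref{gauge}, the difference $y(m,t)-y(m,0)$ tends to $0$ as $m\to-\infty$ and to $\mathcal D(t)$ as $m\to+\infty$. Since $|y_m|\le1$, for every $m$ we have
\[
2y(m,t)\ge\lim_{n\to\infty}\bigl(y(n,t)+y(-n,t)-2n\bigr)=\mathcal D(t)+2y(0,0)-G(0).
\]
Together with the claim, this proves (ii).
\end{proof}

We close with the behavior of the solution without rescaling. The total curvature of $\gm_0$ belongs to $2\beta+2\pi\mathbb Z$.

\begin{thm}\label{t-local}
Let $\gm$ be as in Theorem \ref{main}{\rm(i)}, with the parametrization chosen there. There is a set $S\subset(0,\infty)$ of density one at infinity such that
\begin{equation}\label{Nconv}
\sup_s\,\bigl|N(s,t)-\Gamma'(s/\sqrt t)\bigr|\to0\qquad\text{as } t\to\infty,\ t\in S .
\end{equation}
Let $t_j\in S$ tend to infinity. For any points $s_j$, a subsequence of $\gm(s_j+\cdot,t_j)-\gm(s_j,t_j)$ converges in $C^3_{\rm loc}$ to a line or to a borderline elastica. If $\int\vk_0\,ds\ne2\beta$, the points $s_j$ can be chosen so that the limit is a borderline elastica.
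\end{thm}
\begin{proof}
By Theorem \ref{main},
\[
\lambda(t)=\frac1{\sqrt t}\Bigl(1+B(t)+\int|T(s,t)-\Gamma'(s/\sqrt t)|^2\,ds\Bigr)\to0 .
\]
Let $S=\{t:\ \sqrt t\,D(t)\le\lambda(t)^{-1/2}\}$. Since $\mathcal D(t)\le C\sqrt t$ for large $t$, the complement of $S$ in $[t,2t]$ has measure $o(t)$.

For $t\in S$ we use \eqref{Navg} with $\ve=1$ and $\ell=\lambda^{3/4}\sqrt t$. Each of $D\ell$, $B/\ell$ and $1/\ell$ is at most $\lambda^{1/4}$. Moreover $\int T\chi\,ds$ differs from $\Gamma'(s_0/\sqrt t)$ by at most $C\lambda^{1/8}$. This proves \eqref{Nconv}.

In particular $|N|\to1$ uniformly and $D\to0$ along $S$. By \eqref{ptw} and continuous dependence for ordinary differential equations, the states $z(s_j+\cdot,t_j)$ subconverge locally uniformly to an orbit of $\Phi_r$ with $\sigma=1$. Such an orbit is a line or a borderline elastica.

Finally, suppose that $\sup|\vk(\cdot,t_j)|\to0$ along a subsequence. From $|N|^2=(1-\frac12\vk^2)^2+\vk_s^2$ we get $\vk_s\to0$, and hence $T-N\to0$, uniformly. By \eqref{Nconv}, the total curvature of $\gm(t_j)$ then equals that of $\Gamma$, which is $2\beta$, for large $j$. The total curvature is conserved. So if $\int\vk_0\,ds\ne2\beta$, there are points $s_j$ at which $|\vk(s_j,t_j)|$ is bounded away from zero, and the corresponding limit is not a line.
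\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} G. Alberti and S. M\"uller, \emph{A new approach to variational problems with multiple scales}, Comm. Pure Appl. Math. \textbf{54} (2001), 761--825.

\bibitem{BLNS} G. Bellettini, V. Lorenzini, M. Novaga, and R. Scala, \emph{A fourth-order regularization of the curvature flow of immersed plane curves with Dirichlet boundary conditions}, arXiv:2601.04385.

\bibitem{BMN} G. Bellettini, C. Mantegazza, and M. Novaga, \emph{Singular perturbations of mean curvature flow}, J. Differential Geom. \textbf{75} (2007), 403--431.

\bibitem{Br} K. A. Brakke, \emph{The Motion of a Surface by Its Mean Curvature}, Princeton University Press, 1978.

\bibitem{DKS} G. Dziuk, E. Kuwert, and R. Sch\"atzle, \emph{Evolution of elastic curves in $\R^n$: existence and computation}, SIAM J. Math. Anal. \textbf{33} (2002), 1228--1245.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. \textbf{130} (1989), 453--471.

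\bibitem{GGK} Y. Giga, M. G\"osswein, and S. Katayama, \emph{Large time behavior of exponential surface diffusion flows on $\R$}, arXiv:2411.17175.

\bibitem{Hu} G. Huisken, \emph{A distance comparison principle for evolving curves}, Asian J. Math. \textbf{2} (1998), 127--133.

\bibitem{Il} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no. 520.

\bibitem{KL} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--235.

\bibitem{MP} C. Mantegazza and M. Pozzetta, \emph{The \L ojasiewicz--Simon inequality for the elastic flow}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No. 56.

\bibitem{MR1} T. Miura and F. Rupp, \emph{A new energy method for shortening and straightening complete curves}, arXiv:2504.03395.

\bibitem{MR2} T. Miura and F. Rupp, \emph{Embeddedness and graphicality of the elastic flow for complete curves}, arXiv:2508.18979.

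\bibitem{NO} M. Novaga and S. Okabe, \emph{Curve shortening-straightening flow for non-closed planar curves with infinite length}, J. Differential Equations \textbf{256} (2014), 1093--1132.

\bibitem{Po} A. Polden, \emph{Curves and Surfaces of Least Total Curvature and Fourth-Order Flows}, Dissertation, Universit\"at T\"ubingen, 1996.

\bibitem{Wh} G. B. Whitham, \emph{Linear and Nonlinear Waves}, Wiley, 1974.

\end{thebibliography}
\end{document}
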